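\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\du}{\mathbin{\dot\cup}}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\K}{\mathbf K}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\First}{\mathit{First}}
\newcommand{\Last}{\mathit{Last}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\Bad}{\mathit{Bad}}
\newcommand{\false}{\mathit{false}}
\newcommand{\defn}[1]{\textbf{#1}}

\title{Expansions of Disjoint-union Partial Algebras}
\author{Claude}
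\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set operation is a partial operation on sets given pointwise by a partial truth table. Disjoint union, subset complement and intersection are examples. Each finite signature of set operations determines the class of partial algebras representable by sets. For total operations this class is always finitely axiomatisable, while for disjoint union it is not.

We prove that it is undecidable whether a finite signature of set operations has a finitely axiomatisable representation class. We also prove that every nontrivial problem in NP is polynomial-time equivalent to the representability problem of such a signature. Both results hold for signatures containing disjoint union. Thus the finite basis problem for universal Horn classes is undecidable already for two-element partial algebras, and the membership problems of these classes have no P versus NP-complete dichotomy unless P equals NP. The results follow from a single simulation theorem.

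In contrast, every finite signature of set operations that contains intersection has a finitely axiomatisable representation class.
\end{abstract}

\maketitle

\section{Introduction}

The algebra of total Boolean operations on sets is very well behaved. A family of sets closed under some Boolean operations is a subalgebra of a power of a two-element algebra. Lyndon showed in 1951 that the equations of any such algebra of finite signature have a finite basis \cite{Lyndon}, and Gorbunov proved the same for quasi-equations \cite{Gorbunov}. So whichever finitely many Boolean operations we choose, the algebras representable by sets form a finitely axiomatisable class, and the finite ones can be recognised in polynomial time.

Partial operations on sets arise in the semantics of separation logic \cite{Reynolds}, where two pieces of memory can be combined only if they do not overlap. Hirsch and McLean studied the first-order theory of two such operations, disjoint union and subset complement \cite{HM}. They found that the representation classes are not finitely axiomatisable, but become so once intersection is added. They also placed disjoint-union representability in NP and asked whether it is NP-complete.

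It is natural to look for the classification behind these results. Which collections of partial operations can be finitely axiomatised, and which have a tractable representability problem? The questions concern only truth tables, and comparable questions have complete answers. Schaefer divided the Boolean constraint satisfaction problems into those in P and those that are NP-complete \cite{Schaefer}. His dichotomy has been extended to all finite relational structures \cite{Bulatov,Zhuk} and to two-element structures having total operations as well as relations \cite{BDM}. Hardness and dichotomy theorems for membership in the universal Horn class of a finite relational structure are in \cite{Jackson,HJ1}.

We show that for partial operations there is no such classification. No algorithm can decide, from the truth tables of finitely many operations, whether adding them to disjoint union gives a finitely axiomatisable class (Theorem~\ref{undecidable}). Furthermore, the representability problems of these signatures occupy every nontrivial polynomial-time many-one degree in NP (Theorem~\ref{degrees}). The signatures concerned are built for the purpose, and the theorems do not determine the complexity of disjoint union alone.

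The closest precedent for the first result is McKenzie's theorem that the finite basis problem for the equations of a finite algebra is undecidable \cite{McKenzie}. His algebras grow with the machine being simulated, whereas ours have two elements. For the second, Ham and Jackson showed that every finite-template constraint satisfaction problem occurs as the membership problem of a finitely generated universal Horn class \cite{HJ2}. Like them, we treat relations as partial projections. Feder and Vardi showed that modest extensions of the logic of constraint satisfaction reach all of NP up to polynomial-time equivalence \cite{FV}, and our last reduction is in the spirit of theirs. The main new step is a way of imposing \emph{unsound} Horn axioms on a representation class by adding operations. The operations we add are relatives of the switching terms of discriminator varieties \cite[Chapter~IV]{BS}.

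Section~\ref{definitions} contains the definitions and Section~\ref{axioms} a criterion for finite axiomatisability. In Section~\ref{imposing} we show how to impose Horn axioms. In Section~\ref{universality} we use this to simulate any finite Horn theory combined with any finite-template constraint satisfaction problem. In Section~\ref{meet} we show that intersection guarantees finite axiomatisability whatever other operations are present. Section~\ref{complexity} contains the two main theorems and ends with open problems.

\section{Set Operations and Representations}\label{definitions}

We write $2$ for $\{0,1\}$, and $\bar0$ and $\bar1$ for constant vectors. The \defn{profile} of a point $p$ in a tuple $(S_1,\dots,S_n)$ of sets is the vector in $2^n$ whose $i$th entry is $1$ just when $p\in S_i$.

\begin{definition}
A \defn{set operation} of arity $n\geq1$ is a partial function $f$ from $2^n$ to $2$ with $f(\bar0)=0$. For sets $S_1,\dots,S_n$, the value $f(S_1,\dots,S_n)$ is defined if $f$ is defined on the profile of every point. It is then the set of points whose profile is sent to $1$. A \defn{signature} is a finite list of set operations, given by their tables.
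\end{definition}

The requirement $f(\bar 0)=0$ makes the value independent of any base set. Disjoint union $\du$ is addition restricted to $\{00,01,10\}$, and subset complement is subtraction restricted to $\{00,10,11\}$.

A \defn{partial $\sigma$-algebra} is a set, possibly empty, with a partial operation of the right arity for each member of $\sigma$. For first-order purposes we replace the operations by their graphs. A \defn{subalgebra} is a subset closed under the operations wherever they are defined.

\begin{definition}
A \defn{representation} of a partial $\sigma$-algebra $\A$ is an injective map $\theta$ from $\A$ to sets such that, for each $f\in\sigma$, the value $f(\bar a)$ is defined if and only if $f(\bar a^\theta)$ is, and then $f(\bar a)^\theta=f(\bar a^\theta)$. The class of representable partial $\sigma$-algebras is $\Rep(\sigma)$. The \defn{representability problem} for $\sigma$ is to decide whether a finite partial $\sigma$-algebra, given by its tables, belongs to $\Rep(\sigma)$.
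\end{definition}

For disjoint union and subset complement this agrees with \cite{HM}. The class $\Rep(\sigma)$ consists of the isomorphic copies of subalgebras of powers of the two-element partial algebra $(2,\sigma)$.

A \defn{weak homomorphism} is a map $h$ such that $f(\bar a)=b$ implies $f(h\bar a)=hb$. A \defn{state} is a weak homomorphism to $(2,\sigma)$. A \defn{condition} is a formula of the form `$x_1=x_2$' or `$f(\bar x)$ is defined'. Weak homomorphisms preserve conditions, and a condition holds of a tuple of sets exactly when it holds of every profile. A state $s$ \defn{refutes} $\gamma(\bar a)$ if $\gamma(s\bar a)$ is false.

\begin{lemma}\label{states}
A partial $\sigma$-algebra is representable if and only if each condition that fails of a tuple in it is refuted by some state.
\end{lemma}

\begin{proof}
In a representation, membership of a fixed point defines a state, and a failed condition fails at some point. Conversely, let $a^\theta$ be the set of states $s$ with $s(a)=1$. The profile of $s$ in $\bar a^\theta$ is $s\bar a$, so $f(\bar a)=b$ implies $f(\bar a^\theta)=b^\theta$. The refuting states ensure that $\theta$ is injective and that undefined values remain undefined.
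\end{proof}

A relation $R\subseteq2^n$ containing $\bar0$ can be regarded as a set operation, namely the first projection restricted to $R$. We call such an operation a \defn{test}. When a signature $\rho$ consists of tests we record only the domains of the operations and speak of \defn{$\rho$-structures}. These are ordinary relational structures, their conditions are atomic formulas and their states are homomorphisms to $(2,\rho)$.

\begin{definition}
Two classes of structures are \defn{equivalent} if
\begin{itemize}
\item either both or neither are finitely axiomatisable in first-order logic, and
\item their membership problems for finite structures are polynomial-time many-one reducible to each other.
\end{itemize}
\end{definition}

\section{Axiomatisability}\label{axioms}

Call a partial $\sigma$-algebra \defn{$k$-local} if each subalgebra generated by at most $k$ elements is representable. In a $k$-local algebra we may verify a statement about $k$ elements, and terms in them, by calculating with sets.

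\begin{proposition}\label{local}
Being $k$-local is expressed by a first-order sentence $\lambda_k$, and $\{\lambda_k\mid k\geq1\}$ axiomatises $\Rep(\sigma)$. Hence $\Rep(\sigma)$ is finitely axiomatisable if and only if, for some $k$, every $k$-local algebra is representable.
\end{proposition}

\begin{proof}
An algebra of sets with $k$ generators has at most $2^{2^k}$ elements, so there are finitely many up to isomorphism. Let $\lambda_k$ say that the operations are single valued and that any $k$ elements lie in a subalgebra isomorphic to one of these.

Suppose $\A$ satisfies every $\lambda_k$ and $\gamma(\bar a)$ fails. For each finitely generated subalgebra containing $\bar a$, consider the maps $\A\to2$ that restrict on it to a state refuting $\gamma(\bar a)$. These form a downward directed family of nonempty closed subsets of the compact space $2^{\A}$. A common member is a state of $\A$ refuting $\gamma(\bar a)$, so Lemma~\ref{states} applies. The last assertion follows by first-order compactness.
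\end{proof}

\begin{remark}\label{bound}
Let $\K$ be a nonempty class in a finite relational language such that a structure is in $\K$ exactly when all its finite substructures are. Say that $k$ \defn{bounds} $\K$ if every structure outside $\K$ has a substructure outside $\K$ with at most $k$ elements. Again by compactness, $\K$ is finitely axiomatisable if and only if some $k$ bounds it.
\end{remark}

\section{Imposing Horn Axioms}\label{imposing}

Let $\rho$ be a signature of tests that includes the disjointness test $D=\{00,01,10\}$. A \defn{rule} is a universally quantified implication $\pi(\bar x)\to\alpha(\bar x)$, where $\pi$ is a conjunction of relational atoms of $\rho$, and $\alpha$ is a relational atom or an equation. We write $\pi\to\bot$ for the rule $\pi\to y=y'$, where $y$ and $y'$ are new variables. In structures with at least two elements this rule says that $\pi$ never holds.

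Fix a finite set $\Phi$ of rules containing $D(x_1,x_2)\to\bot$. The rules need not be valid for sets. Let $\Q$ be the class of representable $\rho$-structures satisfying $\Phi$.

For each rule $\varphi\in\Phi$, say $\pi(\bar x)\to\alpha(\bar x)$, define a set operation $g_\varphi$ by
\[
g_\varphi(\bar x,u,v,w)=
\begin{cases}
w&\text{if $\pi(\bar x)$ and $\alpha(\bar x)$,}\\
w+uv\pmod 2&\text{if $\pi(\bar x)$ and not $\alpha(\bar x)$,}\\
\text{undefined}&\text{if not $\pi(\bar x)$,}
\end{cases}
\]
where the formulas are evaluated in $(2,\rho)$. Let $\sigma$ consist of $\du$, the tests in $\rho$ and the operations $g_\varphi$, and let $r$ be the greatest arity in $\sigma$.

\begin{theorem}\label{forcing}
The classes $\Rep(\sigma)$ and $\Q$ are equivalent.
\end{theorem}

The idea is that $g_\varphi$ does nothing where $\varphi$ is obeyed. On the points where $\varphi$ is violated it supplies all the operations of a Boolean ring. That part of the algebra is therefore automatically representable and can be discarded.

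For a $\rho$-structure $\B$ satisfying $\Phi$, define a partial $\sigma$-algebra $\B^+$ on the same set as follows. Each test is the first projection on the corresponding relation. The value $a\du b$ is defined when $D(a,b)$ holds, and equals $a$. The value $g_\varphi(\bar t,u,v,w)$ is defined when $\pi(\bar t)$ holds, and equals $w$. In the other direction, a partial $\sigma$-algebra $\A$ gives a $\rho$-structure $\A^-$ consisting of the domains of its tests.

\begin{lemma}\label{expansion}
If $\B\models\Phi$, then $\B$ is representable if and only if $\B^+$ is. If $\A$ is $r$-local and $\A^-\models\Phi$, then $\A=(\A^-)^+$.
\end{lemma}

\begin{proof}
A representation of $\B^+$ is one of $\B$. Conversely, take a representation of $\B$. Each operation is defined on the representing sets exactly where it is defined in $\B^+$. If $\pi(\bar t)$ holds then so does $\alpha(\bar t)$, hence $\alpha$ holds of every profile in $\bar t$ and $g_\varphi$ returns $w$. If $D(a,b)$ holds then $\B$ has one element, so $a=b$ is represented by the empty set and $a\du b=a$. Thus we have a representation of $\B^+$.

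For the second assertion, apply the same calculation in a representation of the subalgebra generated by the arguments of an operation.
\end{proof}

Now let $\A$ be $2r$-local. An \defn{instance} $t$ is a rule $\varphi\in\Phi$ together with a tuple $\bar t$ in $\A$ satisfying its premise. By locality, the operations
\[
g_t(u,v,w)=g_\varphi(\bar t,u,v,w)\qquad\text{and}\qquad e_t(a)=g_t(a,a,a)
\]
are total. In any representation of a subalgebra containing $\bar t$, let $d$ be the set of points whose profile in $\bar t$ fails the conclusion $\alpha$. Then
\begin{equation}\label{sets}
g_t(u,v,w)=w\mathbin{\triangle}(d\cap u\cap v)\qquad\text{and}\qquad e_t(a)=a\setminus d.
\end{equation}
As $\bar t$ has at most $r-3$ entries, each calculation in the next two lemmas takes place in a subalgebra with at most $2r$ generators.

\begin{lemma}\label{retract}
The maps $e_t$ are commuting idempotent weak homomorphisms from $\A$ to itself, and each image $e_t(\A)$ is a subalgebra. Moreover $\alpha(e_t\bar t)$ holds, and $e_t(g_t(u,v,w))=e_t(w)$.
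\end{lemma}

\begin{proof}
By \eqref{sets}, applying $e_t$ to a tuple changes the profiles of points in $d$ to $\bar0$ and leaves the other profiles alone. Every set operation sends $\bar0$ to $0$, so $e_t$ is a weak homomorphism. Every atomic formula holds of $\bar0$, so $\alpha(e_t\bar t)$ holds. Idempotence, commutativity and the last equation are immediate from \eqref{sets}. The image of $e_t$ is its set of fixed points, and the fixed points of a weak homomorphism form a subalgebra.
\end{proof}

\begin{lemma}\label{ring}
If a condition $\gamma$ fails of $\bar a$ but holds of $e_t\bar a$, then some state of $\A$ refutes $\gamma(\bar a)$.
\end{lemma}

\begin{proof}
Let $c=e_t(a_1)$ and $C=\{b\in\A\mid e_t(b)=c\}$. On $C$ define
\[
b\oplus b'=g_t(b',b',b)\qquad\text{and}\qquad b\odot b'=g_t(b,b',c).
\]
In a representation, $c$ is disjoint from $d$ and each member of $C$ is the union of $c$ with a subset of $d$. By \eqref{sets}, the two operations act on these subsets as symmetric difference and intersection. The Boolean ring axioms have at most three variables, so locality shows that $C$ is a Boolean ring with zero $c$. It need not have a unit.

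Define $j\colon\A\to C$ by $j(a)=g_t(a,a,c)$. In a representation, $j(a)=c\cup(a\cap d)$. For $X\subseteq2^n$ containing $\bar0$, let $p_X$ be a polynomial over $\mathbb F_2$, without constant term, that takes the value $1$ exactly outside $X$. Evaluating $p_X$ in $C$, in a representable subalgebra containing $\bar t$, $c$ and $\bar b$, gives
\begin{equation}\label{polynomial}
p_X(j\bar b)=c\cup\{p\in d\mid\text{the profile of $p$ in $\bar b$ is not in $X$}\}.
\end{equation}

Let $h\colon C\to\mathbb F_2$ be a ring homomorphism. If $f(\bar b)=b'$ and $X$ is the graph of $f$, then \eqref{polynomial} gives $p_X(j\bar b,jb')=c$. Hence $p_X(hj\bar b,hjb')=0$, that is, $f(hj\bar b)=hjb'$. So $hj$ is a state.

Finally let $X$ be the set of vectors satisfying $\gamma$, and represent the subalgebra generated by $\bar t$ and $\bar a$. Some point has its profile in $\bar a$ outside $X$. This point lies in $d$, because $\gamma(e_t\bar a)$ holds. By \eqref{polynomial}, the element $p_X(j\bar a)$ of $C$ is nonzero. Any nonzero element of a Boolean ring is sent to $1$ by some homomorphism $h$ to $\mathbb F_2$, and for this $h$ the state $hj$ refutes $\gamma(\bar a)$.
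\end{proof}

\begin{proof}[Proof of Theorem~\ref{forcing}]
By Lemma~\ref{expansion}, we have $\B\in\Q$ if and only if $\B\models\Phi$ and $\B^+\in\Rep(\sigma)$. The algebra $\B^+$ is uniformly first-order definable in $\B$. Therefore membership in $\Q$ reduces to representability, and $\Q$ is finitely axiomatisable if $\Rep(\sigma)$ is. Here and below, a reduction that has already determined the answer outputs a fixed instance with that answer.

For the opposite reduction, let $\A$ be finite. We test $\lambda_{2r}$ in polynomial time and reject if it fails. Suppose some instance $t$ fails its conclusion $\alpha$. Since $\alpha(e_t\bar t)$ holds, the idempotent $e_t$ is not the identity, so $e_t(\A)$ is a proper subalgebra. We claim that $\A$ is representable if $e_t(\A)$ is, the converse being clear. Suppose $\gamma(\bar a)$ fails. If $\gamma(e_t\bar a)$ also fails, it is refuted by a state $s$ of $e_t(\A)$, and $se_t$ refutes $\gamma(\bar a)$. Otherwise Lemma~\ref{ring} applies. This proves the claim.

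We may therefore replace $\A$ by $e_t(\A)$, which is still $2r$-local. After at most $|\A|$ replacements we have $\A^-\models\Phi$. By Lemma~\ref{expansion}, the algebra is then representable if and only if $\A^-\in\Q$. The whole procedure takes polynomial time.

It remains to suppose that $\Q$ is finitely axiomatisable and show that $\Rep(\sigma)$ is. By Proposition~\ref{local} and Remark~\ref{bound}, some $k\geq2r$ bounds $\Q$. Let $\A$ be $k$-local, of any cardinality. We show that $\A$ is representable by making all the replacements at once.

Let $E$ be the commutative monoid generated by the maps $e_t$. Identify $a$ with $b$ when $ea=eb$ for some $e\in E$, and let $q$ be the quotient map. Make the quotient into a $\rho$-structure $\B$ by letting $R(q\bar a)$ hold when $R(e\bar a)$ holds in $\A^-$ for some $e\in E$. These definitions are sound because members of $E$ commute and preserve atomic formulas. Composing finitely many members of $E$ gives the following.
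\begin{equation}\label{stable}
\text{For each $\bar a$ there is $e\in E$ such that $q\bar a$ and $e\bar a$ satisfy the same atomic $\rho$-formulas.}
\end{equation}
So each substructure of $\B$ with at most $k$ elements is isomorphic to a substructure of $\A^-$, and is representable by locality. If $q\bar a$ satisfies the premise of a rule then some $e\bar a$ gives an instance $t$. The conclusion holds of $e_te\bar a$, and hence of $q\bar a$. Thus $\B\models\Phi$. As $k$ bounds $\Q$, we obtain $\B\in\Q$, so $\B^+$ is representable.

Each condition is equivalent to a conjunction of atomic $\rho$-formulas, the same conjunction in $\A$ as in $\B^+$. Also $q(g_t(u,v,w))=q(w)$ by Lemma~\ref{retract}, and if $\du$ is defined anywhere in $\A$ then $\B$ has one element. It follows that $q\colon\A\to\B^+$ is a weak homomorphism.

Suppose $\gamma(\bar a)$ fails in $\A$. If $\gamma(q\bar a)$ fails, compose $q$ with a refuting state of $\B^+$. Otherwise, by \eqref{stable}, $\gamma$ holds of $e_{t_n}\cdots e_{t_1}\bar a$ for some instances $t_1,\dots,t_n$. Choose $n$ least and put $e=e_{t_{n-1}}\cdots e_{t_1}$. Lemma~\ref{ring} gives a state $s$ refuting $\gamma(e\bar a)$, and $se$ refutes $\gamma(\bar a)$. By Lemma~\ref{states}, $\A$ is representable.
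\end{proof}

\section{Universality}\label{universality}

Let $\tau$ be any finite relational language, with symbols of positive arity. A \defn{Horn clause} is a universally quantified implication whose premise is a possibly empty conjunction of relational atoms and whose conclusion is a relational atom, an equation or $\false$.

\begin{definition}
For a finite set $\Theta$ of Horn clauses and a finite $\tau$-structure $N$, let $\K(\Theta,N)$ be the class of models of $\Theta$ that have a homomorphism to $N$.
\end{definition}

By compactness, a structure is in $\K(\Theta,N)$ exactly when all its finite substructures are.

\begin{theorem}\label{simulation}
From $\Theta$ and $N$ one can compute a signature $\sigma$ containing $\du$ such that $\Rep(\sigma)$ is equivalent to $\K(\Theta,N)$, provided the latter class has both a finite member and a finite non-member.
\end{theorem}

In view of Theorem~\ref{forcing}, we need only construct suitable tests and rules. Each element of a $\tau$-structure will be encoded by a block of $\ell$ elements, and there will be $m$ further elements called parameters. The values of a state on the parameters select a target structure, and its values on the blocks give a homomorphism to that target. One target is $N$. The others serve to refute the remaining failed conditions.

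Choose $\ell\geq2$, at least as large as every arity in $\tau$, with $|N|\leq2^\ell$. A \defn{template} is a $\tau$-structure whose domain is a subset of $2^\ell$. We regard $N$ as a template. For $Y\subseteq2^\ell$, let $[Y]$ be the template on $Y$ in which all relations are full. For an $n$-ary $R\in\tau$, obtain $N_R$ from $[2^\ell]$ by removing from $R$ the tuples $(y_1,\dots,y_n)$ in which, for every $i$, the $i$th entry of $y_i$ is $1$. Let $u_1,\dots,u_\ell$ be the unit vectors of $2^\ell$. Number the templates
\[
[\{\bar1\}],\quad[\{\bar0\}],\quad[\{\bar0,\bar1\}],\quad[\{u_1\}],\ \dots,\ [\{u_\ell\}],\quad N_R\ (R\in\tau),\quad N
\]
in this order as $N_1,\dots,N_{m-2}$. This defines $m$.

The \defn{modes} are the following vectors in $2^m$, each with an associated template $N(v)$.
\begin{itemize}
\item For $1\leq j\leq m-2$, the vector $v_j=1^j0^{m-j}$, with template $N_j$.
\item The $m$ vectors having exactly one zero, and the vector $0^{m-1}1$, all with template $[2^\ell]$.
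\end{itemize}
Note that $\bar1$ is not a mode. Also, only the identity permutation of coordinates preserves the set of modes. Indeed, by considering modes of each weight, such a permutation preserves $\{1,m\}$ and each $\{1,\dots,j\}$ with $2\leq j\leq m-2$, and these sets separate the coordinates.

Let $\rho$ consist of $D$ and the following tests, where $v$ ranges over modes and $R$ over $\tau$.
\begin{align*}
P&=\{\bar0\}\cup\{v\mid v\text{ is a mode}\}\\
H&=P\setminus\{v_{m-2}\}\\
L&=\{\bar0\}\cup\{(v,y)\mid y\in N(v)\}\\
R^*&=\{\bar0\}\cup\{(v,y_1,\dots,y_n)\mid R(y_1,\dots,y_n)\text{ holds in }N(v)\}
\end{align*}

For a $\tau$-structure $M$ and a set $X$, define a $\rho$-structure $\B(M,X)$. Its domain is the disjoint union of a set of \defn{parameters} $c_1,\dots,c_m$, the set $M\times\{1,\dots,\ell\}$ and $X$. The \defn{block} of $a\in M$ is $\hat a=((a,1),\dots,(a,\ell))$. The relations $D$ and $H$ are empty, $P$ holds only of $\bar c$, the relation $L$ holds of the tuples $(\bar c,\hat a)$, and $R^*$ holds of $(\bar c,\hat a_1,\dots,\hat a_n)$ when $R(a_1,\dots,a_n)$ holds in $M$.

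Observe that a map $s\colon\B(M,X)\to2$ sending $\bar c$ to a mode $v$ is a state if and only if $a\mapsto s\hat a$ is a homomorphism from $M$ to $N(v)$. There is no constraint on its values on $X$.

\begin{lemma}\label{coding}
The structure $\B(M,X)$ is representable if and only if $M$ has a homomorphism to $N$.
\end{lemma}

\begin{proof}
A state refuting $H(\bar c)$ sends $\bar c$ to $v_{m-2}$, and so gives a homomorphism to $N$.

Conversely, suppose $M$ maps to $N$. It maps to each of the other templates by a constant map, so there are states in every mode. Let $s_j$ be the state sending $c_j$ to $0$ and everything else to $1$. We refute each failed atomic formula in turn.

\emph{Equality and $D$.} The state $s_j$ separates $c_j$ from every other element. In a mode with template $[2^\ell]$ the non-parameters can take arbitrary values, so they too can be separated. Any two elements are both sent to $1$ by some $s_j$, which refutes $D$.

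\emph{The test $P$.} Let $\bar b\neq\bar c$. If $\bar b$ omits some $c_j$ then $s_j\bar b=\bar1\notin P$. Otherwise $\bar b$ is a nontrivial permutation of $\bar c$. This permutation takes some mode to a nonzero vector that is not a mode, and a state in that mode refutes $P(\bar b)$. The same states refute $H$, $L$ and $R^*$ on tuples beginning with $\bar b$. So from now on we consider tuples beginning with $\bar c$.

\emph{The test $H$.} Use a state in mode $v_{m-2}$.

\emph{The test $L$.} Suppose $\bar y$ is not a block. One of the following applies.
\begin{itemize}
\item Some $y_i$ is a parameter $c_j$. If $j\neq1$, use mode $v_1$, where $y_i$ has value $0$ and the template is $[\{\bar1\}]$. If $j=1$, use mode $v_2$, where $y_i$ has value $1$ and the template is $[\{\bar0\}]$.
\item Some $y_i$ is in $X$. Use mode $v_2$ and send $y_i$ to $1$.
\item Some $y_i$ is $(a,j)$ with $j\neq i$. Use the template $[\{u_j\}]$. Then $y_i$ has value $1$, so $\bar y$ is not sent to $u_j$.
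\item Each $y_i$ is $(a_i,i)$, and the $a_i$ are not all equal. Use the template $[\{\bar0,\bar1\}]$, sending $a_1$ to $\bar1$ and the rest of $M$ to $\bar0$.
\end{itemize}

\emph{The tests $R^*$.} Suppose $R^*(\bar c,\bar y_1,\dots,\bar y_n)$ fails. If some $\bar y_i$ is not a block, use a state refuting $L(\bar c,\bar y_i)$. Otherwise $\bar y_i=\hat a_i$ for each $i$, and $R(a_1,\dots,a_n)$ fails in $M$. Send $a\in M$ to the vector having $1$ in just those positions $i\leq n$ with $a=a_i$. The only tuple of $M$ sent outside the relation $R$ of $N_R$ is $(a_1,\dots,a_n)$. So this is a homomorphism to $N_R$, and it gives the required state.
\end{proof}

Let $\Phi$ consist of the rules below, where $\bar z$ and $\bar z'$ are $m$-tuples of variables and the other tuples have length $\ell$. An equation in a premise means that the two variables are identified. An equation between tuples in a conclusion stands for one rule for each coordinate.
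\begin{enumerate}
\item $D(x_1,x_2)\to\bot$ and $H(\bar z)\to\bot$.
\item $L(\bar z,\bar y)\to P(\bar z)$, and $R^*(\bar z,\bar y_1,\dots,\bar y_n)\to L(\bar z,\bar y_i)$ for each $R$ and $i$.
\item $P(\bar z)\wedge P(\bar z')\to\bar z=\bar z'$, and $P(\bar z)\wedge z_i=z_j\to\bot$ for $i\neq j$.
\item $L(\bar z,\bar y)\wedge y_i=z_j\to\bot$ for all $i,j$.
\item $L(\bar z,\bar y)\wedge L(\bar z,\bar y')\wedge y_i=y'_j\to\beta$, where $\beta$ is $\bar y=\bar y'$ if $i=j$ and $\bot$ otherwise.
\item The translation of each clause of $\Theta$. Replace each variable $x$ by a tuple $\bar y_x$, each atom $R(x_1,\dots,x_n)$ by $R^*(\bar z,\bar y_{x_1},\dots,\bar y_{x_n})$, and $\false$ by $\bot$. Add $P(\bar z)$ and all the atoms $L(\bar z,\bar y_x)$ to the premise.
\end{enumerate}

\begin{lemma}\label{models}
We have $\B(M,X)\models\Phi$ if and only if $M\models\Theta$. Every model of $\Phi$ with at least two elements either has all its relations empty or is isomorphic to some $\B(M,X)$.
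\end{lemma}

\begin{proof}
The structure $\B(M,X)$ always satisfies (1)--(5), and (6) says that $M\models\Theta$. Now take a model with at least two elements. If $P$ is empty then so is every relation, by (1) and (2). Otherwise, by (3), $P$ holds of a single tuple $\bar c$, whose entries are distinct. By (2), (4) and (5), the tuples in $L$ are of the form $(\bar c,\bar y)$, where the tuples $\bar y$ have distinct entries and are disjoint from each other and from $\bar c$. Take these tuples $\bar y$ as the elements of $M$. By (2) each $R^*$ encodes a relation on $M$. Let $X$ consist of the remaining elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simulation}]
Let $\Q$ and $\sigma$ be obtained from $\rho$ and $\Phi$ as in Section~\ref{imposing}. The construction is effective. By Theorem~\ref{forcing} it suffices to show that $\Q$ is equivalent to $\K=\K(\Theta,N)$. Lemmas~\ref{coding} and~\ref{models} give
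\begin{equation}\label{transfer}
\B(M,X)\in\Q\iff M\in\K.
\end{equation}
A $\rho$-structure with empty relations belongs to $\Q$, since every map from it to $2$ is a state and none of the tests contains $\bar1$.

The map $M\mapsto\B(M,\emptyset)$ reduces $\K$ to $\Q$. Conversely, if a finite $\rho$-structure has at most one element, violates $\Phi$ or has empty relations, we decide its membership directly. Otherwise we write it as $\B(M,X)$ and output $M$. Both reductions take polynomial time.

Suppose $k$ bounds $\K$. A structure outside $\Q$ has at most one element, or violates a rule, or is some $\B(M,X)$ with $M\notin\K$. Violating a rule involves boundedly many elements. In the last case there is a substructure $M_0\notin\K$ of $M$ with at most $k$ elements, and $\B(M_0,\emptyset)$ is a substructure outside $\Q$ with at most $m+k\ell$ elements. So $\Q$ has a bound.

Suppose instead that $k$ bounds $\Q$, and let $M\notin\K$. Then $\B(M,\emptyset)$ has a substructure outside $\Q$ with at most $k$ elements. It lies in $\B(M_0,\emptyset)$ for some substructure $M_0$ of $M$ with at most $k$ elements, and $M_0\notin\K$ by \eqref{transfer}. So $k$ bounds $\K$. Remark~\ref{bound} completes the proof.
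\end{proof}

\section{Signatures with Intersection}\label{meet}

Before applying Theorem~\ref{simulation}, we show that nothing of the kind is possible in the presence of intersection. The proof extends the maximal filter argument that Hirsch and McLean use for disjoint union and subset complement \cite[Section~6]{HM}.

\begin{theorem}
Let $\sigma$ contain intersection and let $r$ be its greatest arity. Then $\Rep(\sigma)$ is axiomatised by the single sentence $\lambda_{2r+1}$.
\end{theorem}

\begin{proof}
Let $\A$ be $(2r+1)$-local. The operation $\cdot$ corresponding to intersection is total and makes $\A$ a semilattice. Suppose $\gamma(a_1,\dots,a_n)$ fails, and let
\[
I=\{w\in\A\mid\gamma(w\cdot a_1,\dots,w\cdot a_n)\text{ holds}\}.
\]
In a representation of a subalgebra containing $\bar a$, call a point \emph{bad} if its profile in $\bar a$ fails $\gamma$. An element of that subalgebra is in $I$ exactly when it contains no bad point. Hence $I$ is downward closed. Bad points exist and have nonzero profile, so some $a_i$ is outside $I$. By Zorn's lemma there is a filter $F$ maximal among those containing $a_i$ and disjoint from $I$. Let $s$ be its characteristic function.

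Take a tuple $\bar z$ of length at most $r+1$, lying in a subalgebra with at most $r$ generators. For each $z_j\notin F$, maximality gives $w_j\in F$ with $w_j\cdot z_j\in I$. Choose $w\in F$ below all these $w_j$ and below each $z_j\in F$. Represent the subalgebra generated by $\bar a$, $\bar z$ and $w$. Since $w\notin I$, it contains a bad point $p$. This point belongs to each $z_j\in F$. It belongs to no $z_j\notin F$, as then $w\cdot z_j\in I$. So the profile of $p$ in $\bar z$ is $s\bar z$.

Taking $\bar z=(\bar b,f(\bar b))$ shows that $s$ is a state. Taking $\bar z=\bar a$ shows that $s$ refutes $\gamma(\bar a)$.
\end{proof}

\section{Undecidability and Complexity}\label{complexity}

We now apply Theorem~\ref{simulation} to two choices of $\Theta$ and $N$. Both use the fact that Horn clauses express polynomial-time computation on words. For a word $w$ of length $n\geq1$, let $W_w$ be the structure on $\{1,\dots,n\}$ with $\First=\{1\}$, $\Last=\{n\}$, the successor relation $\Next$, and for each letter $a$ the set $A_a$ of positions carrying $a$.

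\begin{fact}[{\cite{Papadimitriou}; see also \cite[Section~7]{DEGV}}]\label{datalog}
Suppose an algorithm with a given polynomial time bound computes, from each nonempty word $w$, finitely many relations of fixed arities on its positions. Then one can compute a finite set $\Pi$ of Horn clauses, whose conclusions are atoms in new relation symbols, such that for every $w$ the least expansion $W_w^\Pi$ of $W_w$ satisfying $\Pi$ interprets designated symbols as those relations.
\end{fact}

The usual statement allows negated input atoms and inequalities in premises. On words these can be defined positively, using the other letters and the transitive closure of $\Next$. By induction on derivations,
\begin{equation}\label{preserve}
\text{a homomorphism from $W_w$ to a model of $\Pi$ is also a homomorphism from $W_w^\Pi$.}
\end{equation}

\begin{theorem}\label{undecidable}
It is undecidable whether $\Rep(\sigma)$ is finitely axiomatisable, given a signature $\sigma$ of set operations containing disjoint union. The problem is $\Sigma^0_2$-hard, so neither its positive nor its negative instances are recursively enumerable.
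\end{theorem}

\begin{proof}
Deciding whether the $e$th recursively enumerable set is finite is $\Sigma^0_2$-complete \cite{Soare}. Let $Y_e$ be the set of $n\geq1$ such that a new element appears at the $n$th step of a machine enumerating that set. Then $Y_e$ is finite exactly when the set is. Membership of $n$ in $Y_e$ is decidable in time polynomial in $n$, uniformly in $e$.

Use the alphabet $\{a\}$. By Fact~\ref{datalog}, compute $\Pi$ defining a unary relation $\Bad$ that is empty on the word of length $n$ if $n\in Y_e$ and full otherwise. Let $\Theta$ consist of $\Pi$, the clause $A_a(x)$ and the clause $\Bad(x)\to\false$. Let $N$ have domain $2$, with $\First=\{1\}$, $\Last=\{0\}$, the order $\leq$ as $\Next$, and all other relations full.

Call a sequence $x_1,\dots,x_n$ an \emph{$n$-walk} if $\First(x_1)$, $\Last(x_n)$ and $\Next(x_i,x_{i+1})$ for $i<n$. A structure with a walk has no homomorphism to $N$. A structure without one has a homomorphism, sending to $1$ the elements reachable from $\First$ along $\Next$. By \eqref{preserve}, a model of $\Theta$ can have an $n$-walk only when $n\in Y_e$.

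If $Y_e$ is finite, then $\K(\Theta,N)$ is axiomatised by $\Theta$ together with the finitely many sentences forbidding $n$-walks for $n\in Y_e$. Suppose $Y_e$ is infinite. For each $n\in Y_e$ the $n$-element structure $W_{a^n}^\Pi$ satisfies $\Theta$ and has a walk, but none of its proper substructures has one. So $\K(\Theta,N)$ has no bound and is not finitely axiomatisable.

The class contains the empty structure and omits any structure in which $\Bad$ is nonempty. Theorem~\ref{simulation} therefore computes from $e$ a signature $\sigma$ containing $\du$ such that $\Rep(\sigma)$ is finitely axiomatisable if and only if $Y_e$ is finite.
\end{proof}

\begin{theorem}\label{degrees}
Let $\Lambda\subseteq\{0,1\}^*$ be a language in \textup{NP}, neither empty nor equal to $\{0,1\}^*$. There is a signature $\sigma$ of set operations containing disjoint union whose representability problem is equivalent to $\Lambda$ under polynomial-time many-one reductions.
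\end{theorem}

\begin{proof}
Call a list of triples \emph{colourable} if their entries can be given two colours so that no triple is monochromatic. Colourability is NP-complete \cite{Schaefer}. By padding a reduction and repeating triples, we obtain a polynomial $p$ with $p(k)\geq k+2$ and a polynomial-time map taking each string $u$ to triples $T_1,\dots,T_{n-1}$ from $\{1,\dots,n\}$, where $n=p(|u|)$, that are colourable exactly when $u\in\Lambda$. Let $w_u$ be the word $u\#^{\,n-|u|}$.

By Fact~\ref{datalog}, choose $\Pi$ defining a unary relation $\Bad$ and binary relations $G_1,G_2,G_3$ on words over $\{0,1,\#\}$, as follows. On $w_u$ the relation $\Bad$ is empty, and $G_j(i,i')$ holds when $i<n$ and $i'$ is the $j$th entry of $T_i$. On all other words $\Bad$ is full and the $G_j$ are empty.

Add a six-place relation symbol $S_a$ for each letter $a$. We call a tuple $(x,x',z,y_1,y_2,y_3)$ in $S_a$ a \emph{step} from $x$ to $x'$ with letter $a$. Let $\Theta$ consist of $\Pi$ and Horn clauses expressing the following.
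\begin{enumerate}
\item Each of $\First$ and $\Last$ holds of at most one element.
\item $S_a(x,x',z,\bar y)$ implies $\Next(x,x')$, $A_a(x)$ and $\Last(z)$. Also $\Last(x)$ implies $A_\#(x)$.
\item Any two steps from the same element are the same tuple and have the same letter. There is no step from an element of $\Last$.
\item $\Bad$ is empty, and $S_a(x,x',z,\bar y)\wedge G_j(x,y)$ implies $y_j=y$.
\end{enumerate}
Let $N$ have domain $2\times2$, and call the two coordinates the \emph{flag} and the \emph{colour}. The relation $\First$ holds of the elements with flag $1$. The relation $S_a(x,x',z,\bar y)$ requires two things: if $x$ has flag $1$ then so does $x'$, and if both $x$ and $z$ have flag $1$ then $\bar y$ is not monochromatic. All other relations are full.

Let $M$ be a finite model of $\Theta$. Starting at the element of $\First$, if there is one, follow steps for as long as possible. By (1) and (3) there is never a choice. Let $Z$ be the set of elements visited.

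If $Z$ does not meet $\Last$, give flag $1$ to exactly the elements of $Z$ and choose colours arbitrarily. By (2) the third entry of every step has flag $0$, so this is a homomorphism to $N$.

Otherwise the steps pass through distinct elements $x_1,\dots,x_n$ and stop at the unique element $x_n$ of $\Last$. Let $w$ consist of the letters of these steps followed by $\#$. By (2), the map $i\mapsto x_i$ is a homomorphism from $W_w$ to $M$. By \eqref{preserve} and (4), we have $w=w_u$ for some $u$, and the step from $x_i$ is
\[
(x_i,x_{i+1},x_n,x_{j_1},x_{j_2},x_{j_3}),\qquad\text{where }T_i=(j_1,j_2,j_3).
\]
A homomorphism to $N$ must give every $x_i$ flag $1$, so it colours $T_1,\dots,T_{n-1}$ without a monochromatic triple. Conversely, such a colouring extends to a homomorphism by giving flag $1$ to exactly the elements of $Z$. So in this case $M\in\K(\Theta,N)$ if and only if $u\in\Lambda$.

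We can check $\Theta$ and compute $Z$ and $u$ in polynomial time, so membership in $\K(\Theta,N)$ reduces to $\Lambda$. For the opposite reduction, expand $W_{w_u}^\Pi$ by the steps $(i,i+1,n,T_i)$ for $i<n$, each with the $i$th letter of $w_u$. The result is a model of $\Theta$, computable from $u$ in polynomial time. By the preceding paragraph it belongs to $\K(\Theta,N)$ exactly when $u\in\Lambda$. In particular the class has a finite member and a finite non-member, and Theorem~\ref{simulation} applies.
\end{proof}

\begin{corollary}
Suppose $\mathrm P\neq\mathrm{NP}$. Then some signature containing disjoint union has a representability problem in \textup{NP} that is neither in \textup{P} nor \textup{NP}-complete. Moreover it is undecidable whether the representability problem of a given signature containing disjoint union is in \textup{P}.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{degrees} and Ladner's theorem that such a language exists in NP \cite{Ladner}. For the second, let $\Lambda_e$ consist of one fixed satisfiable propositional formula together with all satisfiable formulas $u$ such that the $e$th Turing machine halts on empty input within $|u|$ steps. This language is NP-complete if the machine halts and finite otherwise. The signature in Theorem~\ref{degrees} is computable from a nondeterministic machine with a polynomial time bound, so for $\Lambda_e$ it is computable from $e$.
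\end{proof}

Our construction depends on the absence of the empty set from the structures $\B(M,X)$. If the empty set is present, then any set $a$ and any mode give a tuple of $a$'s and empty sets satisfying $P$, and the parameters are no longer unique. Subset complement produces the empty set from any element, so the following is left open.

\begin{problem}
Is finite axiomatisability of $\Rep(\sigma)$ decidable for signatures containing subset complement? Is the representability problem of each such signature either in P or NP-complete?
\end{problem}

By Proposition~\ref{local}, the class $\Rep(\sigma)$ is finitely axiomatisable if and only if some $\lambda_k$ entails every $\lambda_n$. This is a $\Sigma^0_3$ property of $\sigma$.

\begin{problem}
Is finite axiomatisability of $\Rep(\sigma)$ a $\Sigma^0_3$-complete problem?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BDM}
Libor Barto, William DeMeo, and Antoine Mottet, \emph{Constraint satisfaction problems over finite structures}, 36th Annual ACM/IEEE Symposium on Logic in Computer Science, 2021.

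\bibitem{Bulatov}
Andrei A. Bulatov, \emph{A dichotomy theorem for nonuniform CSPs}, 58th Annual IEEE Symposium on Foundations of Computer Science, 2017, pp.~319--330.

\bibitem{BS}
Stanley Burris and H. P. Sankappanavar, \emph{A course in universal algebra}, Springer, 1981.

\bibitem{DEGV}
Evgeny Dantsin, Thomas Eiter, Georg Gottlob, and Andrei Voronkov, \emph{Complexity and expressive power of logic programming}, ACM Computing Surveys \textbf{33} (2001), 374--425.

\bibitem{FV}
Tom\'as Feder and Moshe Y. Vardi, \emph{The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory}, SIAM Journal on Computing \textbf{28} (1998), 57--104.

\bibitem{Gorbunov}
V. A. Gorbunov, \emph{Quasi-identities of two-element algebras}, Algebra and Logic \textbf{22} (1983), 83--88.

\bibitem{HJ1}
Lucy Ham and Marcel Jackson, \emph{All or nothing: toward a promise problem dichotomy for constraint problems}, arXiv:1611.00886.

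\bibitem{HJ2}
Lucy Ham and Marcel Jackson, \emph{Finite model theory for pseudovarieties and universal algebra: preservation, definability and complexity}, arXiv:2212.02653.

\bibitem{HM}
Robin Hirsch and Brett McLean, \emph{Disjoint-union partial algebras}, Logical Methods in Computer Science \textbf{13} (2017), no.~2:10.

\bibitem{Jackson}
Marcel Jackson, \emph{Flexible constraint satisfiability and a problem in semigroup theory}, arXiv:1512.03127.

\bibitem{Ladner}
Richard E. Ladner, \emph{On the structure of polynomial time reducibility}, Journal of the ACM \textbf{22} (1975), 155--171.

\bibitem{Lyndon}
Roger C. Lyndon, \emph{Identities in two-valued calculi}, Transactions of the American Mathematical Society \textbf{71} (1951), 457--465.

\bibitem{McKenzie}
Ralph McKenzie, \emph{Tarski's finite basis problem is undecidable}, International Journal of Algebra and Computation \textbf{6} (1996), 49--104.

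\bibitem{Papadimitriou}
Christos H. Papadimitriou, \emph{A note on the expressive power of Prolog}, Bulletin of the EATCS \textbf{26} (1985), 21--23.

\bibitem{Reynolds}
John C. Reynolds, \emph{Separation logic: a logic for shared mutable data structures}, 17th Annual IEEE Symposium on Logic in Computer Science, 2002, pp.~55--74.

\bibitem{Schaefer}
Thomas J. Schaefer, \emph{The complexity of satisfiability problems}, 10th Annual ACM Symposium on Theory of Computing, 1978, pp.~216--226.

\bibitem{Soare}
Robert I. Soare, \emph{Recursively enumerable sets and degrees}, Springer, 1987.

\bibitem{Zhuk}
Dmitriy Zhuk, \emph{A proof of the CSP dichotomy conjecture}, Journal of the ACM \textbf{67} (2020), no.~5, article~30.

\end{thebibliography}

\end{document}
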